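\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace,tcolorbox,thmtools,thm-restate}

\newcommand{\extensionproblem}{\textup{\textsc{Envy-Free Allocation Extension}}\xspace}
\newcommand{\clique}{\textup{\textsc{Clique}}\xspace}
\newcommand{\NP}{\textup{\textsf{NP}}\xspace}
\newcommand{\Wone}{\textup{\textsf{W[1]}}\xspace}
\newcommand{\bigoh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Hardness of Extending Fair Allocations:\\ A Short Proof with Four Item Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of completing a partial allocation of indivisible items to an envy-free one. Deligkas, Eiben, Ganian, Goldsmith and Ioannidis proved that it is \Wone-hard when parameterized by the number of open items plus the number of item types. We give a short proof of their theorem, made of one polynomial identity and one counting argument. The proof also yields more: the problem stays hard when (a) the instance has only four item types, and (b) all open items are identical.
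\end{abstract}

\section{Introduction}

An allocation of indivisible items is \emph{envy-free} if no agent would rather have the bundle of another agent. Deciding whether such an allocation exists is \NP-complete~\cite{BL08}. In many applications, however, most items already have an owner and only a few \emph{open} items remain to be handed out, so one may hope that the task becomes easier.

Several recent works examine this situation. Prakash HV, Igarashi and Vaish~\cite{PIV25} study completions that satisfy relaxed fairness notions. Bentert et al.~\cite{BBDJK25} and Lin et al.~\cite{LFC26} study how to remove envy by adding goods from a pool that need not be used up. Deligkas, Eiben, Ganian, Goldsmith and Ioannidis~\cite{DEGGI25} ask for exact envy-freeness with every item allocated, and analyze this problem through \emph{parameterized complexity}. They show that it is fixed-parameter tractable in the number $k$ of open items plus the number of agent types. Their central lower bound \cite[Theorem~2]{DEGGI25} is that it is \Wone-hard in $k$ plus the number $m_t$ of item types.

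Their proof of the lower bound reduces from \textsc{Multicolored Clique}. It has a group of agents for each color and each pair of colors. Every group comes with three types of given items and an open item of its own, and a case analysis shows that no open item can go to the wrong group. In this article we show that the colors, the group-specific items and the case analysis can all be dropped.

\subsection{Our Contribution}

The problem under consideration is the following.

\begin{center}
\begin{tcolorbox}[title=\textsc{Envy-Free Allocation Extension}]
\begin{tabular}{p{.12\textwidth}p{.8\textwidth}}
\textbf{Input:} & Agents with additive valuations, an allocation $\gamma$ of some given items to these agents, and $k$ further open items.\\[4pt]
\textbf{Question:} & Can all open items be added to the bundles of $\gamma$ so that the result is envy-free?
\end{tabular}
\end{tcolorbox}
\end{center}

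We prove the lower bound of Deligkas et al.\ in a stronger form.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
\extensionproblem is \Wone-hard when parameterized by $k+m_t$. Moreover, it is \NP-hard, and \Wone-hard when parameterized by $k$, even if $m_t\le 4$, all open items have the same type, $\gamma$ is envy-free, all values are written in unary, and all items are listed individually.
\end{restatable}

The proof has two ingredients. First, we let the bundle of an edge $xy$ record the coefficients of the polynomial $(t-x)^2(t-y)^2$, and we let the valuation of a vertex $u$ evaluate this polynomial at $t=u$. Four item types then encode all incidences of a graph. Second, we make the open items identical, so there is no need to steer particular items to particular agents. A solution is just a vector of counts, and its sum forces a clique. The only outside result we use is the hardness of \clique. Table~\ref{tab:compare} compares the two proofs.

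\begin{table}[t]
\centering
\begin{tabular}{l||c|c}
 & Deligkas et al.~\cite{DEGGI25} & Theorem~\ref{thm:main}\\ \hline\hline
Reduction from & \textsc{Multicolored Clique} & \clique\\
Item types & $4q+4\binom q2$ & $4$\\
Types of open items & $q+\binom q2$ & $1$\\
Number of open items & $\Theta(q^2)$ & $\Theta(q^3)$\\
Correctness & three lemmas, with a case analysis & one identity, one count\\ \hline
\end{tabular}
\caption{The two reductions for clique size $q$. The larger number of open items is irrelevant for \Wone-hardness. Proposition~\ref{pro:quadratic} brings it down to $q+\binom q2$ by using a fifth item type.}
\label{tab:compare}
\end{table}

Several of the underlying ideas come from earlier work. Making a vertex agent indifferent between its own bundle and those of its incident edge agents is the mechanism of~\cite{DEGGI25}. It also appears in the \clique reductions of Bentert et al.~\cite[Proposition~4]{BBDJK25} and Lin et al.~\cite{LFC26}, which use a separate given item for each vertex and each edge and therefore do not bound $m_t$. Within a single group, Deligkas et al.\ already use two item types to create a value gap of $(x-y)^2$ \cite[Lemma~1]{DEGGI25}; our identity is a quartic version of theirs. The polynomial $(t-x)^2(t-y)^2$ is the classical witness that any two vertices of a four-dimensional cyclic polytope span an edge~\cite{Gale63}. Finally, replacing a vertex by a large group and fixing the total number of items is a familiar device in reductions from \clique; for such reductions in fair division, see, e.g.,~\cite{BKN22}. Our contribution is to combine these ideas into a reduction that needs no other gadgets.

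\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$. Each agent assigns a non-negative value to each item, and values a \emph{bundle} (a set of items) at the sum of the values of its items. Two items have the same \emph{type} if no agent values them differently, and $m_t$ counts the types among given and open items together.

\paragraph{Partial and Extended Allocations.}
The partial allocation $\gamma$ gives each agent $i$ a bundle $\gamma_i$ of given items. An \emph{extension} $\pi$ partitions the open items into possibly empty bundles $\pi_i$, one per agent. Agent $i$ \emph{envies} agent $j$ if $i$ values $\gamma_j\cup\pi_j$ strictly more than $\gamma_i\cup\pi_i$. We call $\pi$ a \emph{solution} if no agent envies another.

\paragraph{Parameterized complexity.}
\clique asks whether a simple graph contains $q$ pairwise adjacent vertices. It is \NP-hard~\cite{Karp72}, and \Wone-hard when parameterized by $q$~\cite{DF95}. A polynomial-time many-one reduction from \clique therefore proves \NP-hardness. It also proves \Wone-hardness for every parameter that it keeps bounded by a computable function of~$q$.

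\section{Hardness with Few Open Items}\label{sec:main}

We recall the statement before giving the reduction.

\mainthm*

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal I=((V,E),q)$ be an instance of \clique with $V=[r]$ and, without loss of generality, $2\le q\le r$. Put $Q=\binom q2$. We build an instance $\mathcal I'$ of \extensionproblem.

\paragraph{Construction.}
For each vertex $u$ there are $Q+1$ \emph{vertex agents}, each with the label $uu$. For each edge $xy$ there is one \emph{edge agent}, with the label $xy$. The item types are $0,1,2,3$. There are
\[
k=(Q+1)q+Q
\]
open items, all of type $0$.

\paragraph{Partial allocation.}
For $x,y\in V$, possibly equal, define integers $c_0^{xy},\dots,c_3^{xy}$ by
\[
(t-x)^2(t-y)^2=t^4+\sum_{d=0}^{3}c_d^{xy}\,t^d .
\]
The absolute values of the coefficients of this polynomial sum to $(1+x)^2(1+y)^2$, so each is at most $L=(r+1)^4$. Let $B_{xy}$ be a bundle with $L-c_d^{xy}$ items of type $d$, for $d=0,1,2,3$. Under $\gamma$, every agent with label $xy$ holds its own copy of $B_{xy}$.

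\paragraph{Agents' valuations.}
The vertex agents of $u$ share the valuation $v_u$ that gives an item of type $d$ the value $u^d$. In particular, they value each open item at $1$. Edge agents value every item at $0$, so they never envy anyone.

\medskip
The instance has $\bigoh(r^3)$ agents, at most $8L$ items in each given bundle, and values at most $r^3$. It can thus be written out item by item, with unary values, in polynomial time. Its solutions have a simple description.

\begin{lemma}\label{lem:envy}
Suppose that each agent $i$ receives $z_i$ open items. A vertex agent $i$ of $u$ does not envy an agent $j$ with label $xy$ if and only if
\begin{equation}\label{eq:envy}
z_j-z_i\le (u-x)^2(u-y)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
v_u(B_{xy})=\sum_{d=0}^3\bigl(L-c_d^{xy}\bigr)u^d=\Bigl(u^4+L\sum_{d=0}^3u^d\Bigr)-(u-x)^2(u-y)^2 .
\]
The term in large parentheses does not depend on $x$ and $y$, and taking $x=y=u$ shows that it equals $v_u(B_{uu})$. Hence $v_u(B_{uu})+z_i\ge v_u(B_{xy})+z_j$ is equivalent to~\eqref{eq:envy}.
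\end{proof}

The right-hand side of~\eqref{eq:envy} is $0$ if $u\in\{x,y\}$, and at least $1$ otherwise. Taking all $z_i=0$ shows that $\gamma$ is envy-free. It remains to prove that $\mathcal I$ and $\mathcal I'$ are equivalent.

\paragraph{From $\mathcal I$ to $\mathcal I'$.}
Let $K$ be a clique of size $q$. Give one open item to every agent whose label $xy$ has $x,y\in K$. This uses exactly $(Q+1)q+Q=k$ items. Inequality~\eqref{eq:envy} could fail only if $z_j=1$, $z_i=0$ and $u\in\{x,y\}$. But $z_j=1$ means $x,y\in K$, so $u\in K$ and $z_i=1$. Hence we have a solution.

\paragraph{From $\mathcal I'$ to $\mathcal I$.}
Consider any solution. By~\eqref{eq:envy}, all vertex agents of a vertex $u$ receive the same number of open items; call it $a_u$. Again by~\eqref{eq:envy}, the agent of an edge $xy$ receives a number $b_{xy}\le\min(a_x,a_y)\le a_xa_y$ of open items. Let $s=\sum_{u\in V}a_u$. Since all open items are allocated,
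\[
(Q+1)s+\sum_{xy\in E}b_{xy}=(Q+1)q+Q .
\]
The right-hand side is less than $(Q+1)(q+1)$, so $s\le q$, and therefore $\sum_{xy\in E}b_{xy}\ge Q$.

Now write a list of length $s$ in which each vertex $u$ appears $a_u$ times. Exactly $\sum_{xy\in E}a_xa_y$ of the $\binom s2$ pairs of positions hold adjacent vertices. Thus
\[
\binom q2\le\sum_{xy\in E}b_{xy}\le\sum_{xy\in E}a_xa_y\le\binom s2\le\binom q2 ,
\]
and equality holds throughout. As $q\ge2$, the list has length $q$, and any two of its entries are adjacent, hence distinct. They form a clique of size $q$.

\medskip
Since $k+m_t\le (Q+1)q+Q+4$ is bounded in terms of $q$ alone, the theorem follows.\qed

\section{Two Variants of the Reduction}

The proof of Theorem~\ref{thm:main} is complete, and nothing in it depends on this section. Here we show that two of its features, the agents who value nothing and the cubic number of open items, are only conveniences.

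\begin{proposition}
Theorem~\ref{thm:main} holds even if every agent values every item positively.
\end{proposition}

\begin{proof}
Double every given bundle, and give the agent of each edge $uw$ the valuation $v_u+v_w$. For vertex agents, this doubles the right-hand side of~\eqref{eq:envy}. The proof above used only whether that side is $0$ or at least $1$, so every solution still yields a clique, and vertex agents are still free of envy both in $\gamma$ and in the extension built from a clique.

By the identity in the proof of Lemma~\ref{lem:envy}, the agent of $uw$ prefers its given bundle to that of any other agent, with label $xy$, by
\[
2(u-x)^2(u-y)^2+2(w-x)^2(w-y)^2 .
\]
This is at least $2$, because $\{u,w\}\not\subseteq\{x,y\}$. The agent values an open item at $2$, and the extension built from a clique gives each agent at most one open item. So edge agents envy nobody in $\gamma$ or in that extension.
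\end{proof}

The second variant uses exactly as many open items as the reduction in~\cite{DEGGI25}.

\begin{proposition}\label{pro:quadratic}
There is a polynomial-time reduction from \clique to \extensionproblem with $k=q+\binom q2$ and $m_t\le5$.
\end{proposition}

\begin{proof}
Modify the construction of Section~\ref{sec:main} as follows.
\begin{itemize}
\item Keep only one vertex agent for each vertex.
\item Add an item type $\star$, worth $1$ to vertex agents and $0$ to edge agents. In the given bundle of each vertex agent, replace one item of type $0$ by a $\star$. This is possible since $c_0^{uu}=u^4<L$.
\item Add $Q+1$ \emph{guards}. Each holds a single $\star$, values $\star$ at $1$, and values all other types at $0$.
\item Let the open items be $q$ items of type $0$ and $Q$ items of type $\star$.
\end{itemize}
Vertex agents value types $0$ and $\star$ equally, so Lemma~\ref{lem:envy} still describes their envy towards vertex and edge agents.

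Given a clique of size $q$, give an item of type $0$ to each of its vertex agents and a $\star$ to each of its edge agents. Then~\eqref{eq:envy} holds as before. No vertex agent envies a guard, since it holds a $\star$ itself. No guard envies anyone, since no bundle contains two $\star$'s.

Conversely, in any solution some guard receives no open $\star$, so no bundle may contain two $\star$'s. The open $\star$'s therefore go to $Q$ distinct edge agents. By~\eqref{eq:envy}, the agent of each endpoint of these edges receives an open item, which must have type $0$. We obtain $\binom q2$ edges on at most $q$ vertices, that is, a clique of size $q$.
\end{proof}

\section{Concluding Remarks}

The hardness of extending an envy-free allocation needs neither different kinds of open items nor a growing number of item types. It does need many agent types, in view of the algorithm of~\cite{DEGGI25}. It also relies on the requirement that every open item be allocated: if copies of a single additional good may be left unused, the problem is solvable in polynomial time~\cite{LFC26}.

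Our reduction uses four item types because a non-negative polynomial with two distinct real roots has degree at least four, and its leading coefficient need not be stored. Is the problem still \Wone-hard in $k$ with three item types?

\end{document}
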